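\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\de{\delta}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\sem{\setminus}
\def\subs{\subseteq}
\def\LL{{\cal L}}
\def\PP{{\cal P}}
\def\TT{{\cal T}}
\def\LP{\mathrm{LP}}
\def\mat{\mathrm{mat}}

\title{A Tight Bicriteria Approximation for Survivable Network Design\\ with Few Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best ratio known for Survivable Network Design (SND) is Jain's factor of $2$. When all
nodes must be $k$-edge-connected, Hershkowitz, Klein and Zenklusen showed that this factor
disappears if we give up a constant amount of connectivity: one can then pay no more than
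the value of the cut LP. We ask what a small loss in connectivity buys when there are Steiner
nodes, the requirements are arbitrary, and each edge can be bought only once.

We show that, relative to the cut LP and for requirements that are large compared to the number
of terminals, the answer is exactly $4/3$. For an instance with $t$ terminals and maximum
requirement $k$, we compute in deterministic polynomial time a subgraph of cost at most
$4/3+\eps$ times the LP value that misses every requirement by at most
$O_\eps(t^4)+O(t^2\log k)$. The loss does not depend on the size of the graph, and the ratio
does not depend on $t$ or $k$. The constant $4/3$ cannot be lowered, even for three terminals
and any loss $o(k)$. With no loss, no constant below $2$ is possible against this LP. The proof
shows that an extreme point consists of half-integral odd cycles and $O(t)$ alternating paths,
and it bounds the effect of rounding them on all cuts by a matching problem.
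\end{abstract}

\section{Introduction}
A network that must survive edge failures needs several disjoint routes between its important
nodes. The standard way to ask for the cheapest such network is the following.

\begin{definition}
An instance of Survivable Network Design (SND) consists of a multigraph $G=(V,E)$, costs
$c\ge 0$ on $E$, a set $T\subs V$ of $t\ge2$ terminals, and integer requirements $r(u,v)\ge 0$
for pairs of terminals. We seek a cheapest $H\subs E$ with $\la_H(u,v)\ge r(u,v)$ for every
pair, where $\la_H$ denotes local edge-connectivity. No edge may be taken twice.
\end{definition}

Let $k$ be the largest requirement. For $A\subs V$, let $f(A)$ be the largest requirement of a
pair separated by $A$, or $0$ if there is none. The \emph{cut LP} is
\[
\LP=\min\{c\cdot x:\ x(\de(A))\ge f(A)\ \text{ for all } A\subs V,\ \ x\in[0,1]^E\}.
\]
Jain~\cite{Jain} showed how to find a solution of cost at most $2\,\LP$, and this factor has
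become the limit for many other models of fault tolerance. Dinitz, Koranteng, Kortsarz and
Nutov~\cite{DKKN} reduce relative SND~\cite{DKK} with demands up to $3$ to SND without loss,
and so inherit the factor $2$. They point out that nothing better was known even for four
terminals. Kumar, Nan and Swamy~\cite{KNS} obtain the same factor for cut-relative SND. Ratios
below $2$ are known in special cases, such as Steiner Forest~\cite{AGHJM} and connectivity
augmentation by one~\cite{TZ}, but not in general.

\subparagraph*{The results of~\cite{HKZ} and~\cite{Fuk}.}
Two earlier results are closest to ours. Hershkowitz, Klein and Zenklusen~\cite{HKZ} consider
the case $T=V$ and $r\equiv k$. They find a $(k-10)$-edge-connected subgraph of cost at most
$\LP$; the constant $10$ was later reduced~\cite{NC,KS}. So in the spanning problem, the
entire factor $2$ is the price of the last few units of connectivity. Their result extends to
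Steiner nodes when edges may be duplicated, because Steiner nodes can then be split off.

Fukunaga~\cite{Fuk} allows Steiner nodes without duplication, but only for \emph{terminal
backup}, where the constrained cuts are those that isolate one terminal. This includes SND with
three terminals. He proves that this LP is half-integral and rounds it with ratio $4/3$. In SND
with more terminals, the constrained cuts separate groups of terminals and cross each other,
and extreme points need not be half-integral.

\subsection{Our Results and Techniques}

\subsubsection{Ratio $4/3$ with additive loss}
Our main result handles arbitrary requirements together with Steiner nodes.

\begin{theorem}\label{t:main}
There is a deterministic polynomial-time algorithm that, given $\eps\in(0,1]$ and a feasible
SND instance, returns $H\subs E$ with
\[
c(H)\le\Bigl(\frac43+\eps\Bigr)\LP
\qquad\text{and}\qquad
\la_H(u,v)\ge r(u,v)-D\quad\text{for all } u,v\in T,
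\]
where $D=O\bigl(t^4\eps^{-1}\log(2/\eps)+t^2\log(2k)\bigr)$.
\end{theorem}

The running time is polynomial in $t$ as well. For example, suppose that we must
$k$-edge-connect $t=o(k^{1/4})$ terminals in an arbitrary graph. For fixed $\eps$, we obtain
connectivity $(1-o(1))k$ at cost $(4/3+\eps)\LP$. To our knowledge, no ratio bounded away from
$2$ was known in this setting with loss $o(k)$.

Theorem~\ref{t:main} is a bicriteria result. It says nothing about pairs with requirement below
$D$, and it does not improve Jain's ratio for exact SND or for relative SND. We leave open
whether the dependence of $D$ on $t$ can be removed.

\subsubsection{Tightness}
Two simple examples, given in Appendix~\ref{app:lower}, show that both the constant and the
presence of a loss are forced by the LP.

\begin{theorem}\label{t:lower}
\begin{enumerate}[(i)]
\item For every $k$ there is an instance with three terminals and $r\equiv k$ in which every
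subgraph that misses the requirements by at most $D$ costs at least $(4/3-2D/k)\LP$.
\item For every $t\ge3$ and odd $k$ there is an instance with $r\equiv k$ in which every
feasible subgraph costs at least $(2-2/t)\LP$.
\end{enumerate}
\end{theorem}

In particular, the lossless rounding of~\cite{HKZ} does not extend to Steiner nodes without
duplication. For every fixed $t\ge3$, as $k\to\infty$, the best ratio against the cut LP with
loss $o(k)$ is exactly $4/3$.

\subsubsection{Techniques}
We first show that the fractional edges of an extreme point form at most $6t$ alternating paths
and any number of half-integral odd cycles. The count refines those of~\cite{Jain,Fuk}. We then
prove a Structure Theorem that bounds the value of \emph{every} cut after these paths and cycles
are modified. The bound is the size of a matching, and it depends on the cut only through the
terminals it contains. Like the structure theorems of~\cite{DKKN,KNS}, it comes from
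decomposing the instance along a family of cuts.

The odd cycles carry the factor $4/3$. For edge cover and terminal backup, one rounds such a
cycle alternately up and down, with one defect~\cite{Fuk}. In SND a badly placed defect
damages cuts that separate groups of terminals. We first add a few free \emph{ghost edges}
between all pairs of terminals. The name is from~\cite{HKZ}, where ghost values are added
adaptively to make uncrossing possible. We add them once, so that nearly tight partitions of
the terminals never cross and hence form a tree. We then prove that every odd cycle has three
places for the defect that are good for this whole tree.

Cycles are rounded in batches that keep the LP exactly feasible. The few paths and cycles left
at the end are rounded by repeated halving, as in the necklace splitting algorithm of Alon and
Graur~\cite{AG}. Apart from deleting the ghost edges, only this last step loses connectivity.

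\section{Preliminaries}
We write $[\,\cdot\,]$ for the indicator of a statement, $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.
The function $f$ is symmetric, and $f(A)$ depends only on $A\cap T$. It is
skew-supermodular~\cite{Jain}: for all $A,B$,
\begin{equation}\label{e:skew}
f(A)+f(B)\le f(A\cap B)+f(A\cup B)\quad\text{or}\quad f(A)+f(B)\le f(A\sem B)+f(B\sem A).
\end{equation}

A \textbf{split} is a partition of $T$ into two nonempty parts, and we name it by either part.
Two splits \textbf{cross} if all four intersections of their parts are nonempty. A family of
pairwise noncrossing splits has at most $2t-3$ members. It is represented by a unique tree that
has the terminals placed on its nodes, one edge per split, and no terminal-free node of degree
below $3$. Removing a split from the family contracts its edge. A \textbf{branch} at a node of a
tree is a component left by deleting that node.

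Fix $\eps$ and put
\[
N=\lceil 16t^2/\eps\rceil,\qquad M=6N.
\]
Add $M$ parallel \textbf{ghost edges} of cost $0$ between every two terminals. Let $Q$ be the
feasible region of the cut LP in the enlarged graph, with all ghost coordinates fixed to $1$.
Then $\min_Q c\cdot x\le\LP$. Deleting the ghost edges at the end lowers any cut by at most
$Mt^2/4$.

A set $S$ is \textbf{tight} for $x\in Q$ if $x(\de(S))=f(S)>0$. Fix a terminal $t_0$.

\begin{lemma}[Jain~\cite{Jain}]\label{l:jain}
Let $x$ be a vertex of $Q$ and $F=\{e:0<x_e<1\}$. Every maximal laminar family of tight sets
avoiding $t_0$ has a subfamily $\LL$ with $|\LL|=|F|$ for which the incidence vectors of
$\de(S)\cap F$, $S\in\LL$, are linearly independent.
\end{lemma}

\section{The Structure of Extreme Points}\label{s:structure}
In this section and the next, $x$ is a nonintegral vertex of $Q$, and $F,\LL$ are as in
Lemma~\ref{l:jain}.

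\subsection{Bags, Chains and Trails}
Let $\tau$ be the inclusion tree of $\LL\cup\{V\}$. We identify $S\in\LL$ with the tree edge to
its parent. The \textbf{bag} of a node is its set minus the sets of its children. The bags
partition $V$, and an edge of $G$ crosses exactly the sets on the path of $\tau$ between the
bags of its ends. By Lemma~\ref{l:jain}, this path is nonempty for each edge of $F$.

A node is \textbf{special} if its bag contains a terminal or its degree is at least $3$. The
root and all leaves contain terminals. So there are at most $2t-2$ special nodes, and every
other node has degree $2$. A \textbf{chain} is a path of $\tau$ between two special nodes with
no special node inside it. All edges of a chain induce the same split. Replacing each chain by
one edge gives the tree $\tau^\circ$ that represents these splits.

Consider a nonspecial node, with incident tree edges $S'\subset S$. The difference of the two
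tight constraints involves only edges with an end in its bag. It is nonzero on $F$, and its
right-hand side is an integer. Hence at least two edges of $F$ have an end in the bag. If there
are exactly two, $e$ and $e'$, the node is \textbf{simple}, and it is of one of two kinds.
\begin{itemize}
\item It is a \textbf{pass} if $e$ and $e'$ leave it along different tree edges. Then
$x_e=x_{e'}$.
\item It is a \textbf{turn} if they leave it along the same tree edge. Then $x_e+x_{e'}=1$.
\end{itemize}

Joining edges of $F$ at simple nodes partitions $F$ into \textbf{trails}. A trail is either
\textbf{closed}, or \textbf{open} with both of its extreme ends in nonsimple bags. Cutting the
trails at their turns gives \textbf{segments}. The vector $x$ has a common value $x_\sigma$ on
the edges of a segment $\sigma$. The tree paths of these edges concatenate without
backtracking, so they form a nonempty path of $\tau$, which we also call $\sigma$.

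\begin{lemma}\label{l:trails}
There are at most $6t$ open trails. Every closed trail has an odd number, at least three, of
segments, and $x=1/2$ on it.
\end{lemma}
\begin{proof}
Suppose there are $s$ special nodes and $h$ other nonsimple nodes. The tree has $|F|+1$ nodes,
and $F$ has $2|F|$ ends. So the nonsimple bags contain exactly $2(s+h-1)$ ends. This number is
at least $3h$, so $h\le2(s-1)$. Hence there are at most $6(s-1)\le12t$ such ends.

A closed trail has at least two segments, since a segment joins distinct nodes. Its simple
nodes give as many difference constraints as it has edges. On $F$, these are linearly
independent and supported on the trail. If the number of segments were even, the vector that is
alternately $+1$ and $-1$ on the segments would be orthogonal to all of them, which is
impossible. So the number is odd, and the equations at the turns force $x=1/2$.
\end{proof}

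We view a trail as a path or cycle whose edges are its segments and whose inner vertices are
its turns. The \textbf{type} of a segment is the set of chains that it uses. A type is a path of
$\tau^\circ$, so there are at most $2t^2$ types.

\subsection{Critical Splits and Orientations}
A split $U$ is \textbf{critical} if some $A$ with $A\cap T=U$ has $x(\de(A))<f(A)+M$. The splits
of the chains are critical.

\begin{lemma}\label{l:critical}
No two critical splits cross.
\end{lemma}
\begin{proof}
Suppose that $A$ and $B$ witness crossing critical splits, and that the first inequality of
\eqref{e:skew} holds. At least $M$ ghost edges join $A\sem B$ to $B\sem A$, so
\[
x(\de(A))+x(\de(B))\ge x(\de(A\cap B))+x(\de(A\cup B))+2M\ge f(A)+f(B)+2M,
\]
a contradiction. If the second inequality holds, use the ghost edges between $A\cap B$ and
$V\sem(A\cup B)$ in the same way.
\end{proof}

An \textbf{orientation} $\omega$ directs each chain, and with it each edge of $\tau$. A segment
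is \textbf{monotone} if its path is a directed path. For fixed $\omega$, this depends only on
the type of the segment.

Suppose that a split $U$ crosses no chain. Then each chain has a side whose terminals all lie
in $U$ or all lie outside $U$. The orientation $\omega_U$ makes this side the tail in the first
case and the head in the second.

Given $A\subs V$, an orientation and a node $\nu$, define a set $A_\nu$ as follows. It contains
the vertices of $A$ in the bag of $\nu$, and all vertices in those branches at $\nu$ whose edge
points toward $\nu$.

\begin{lemma}\label{l:orient}
For every $A$ there is an orientation with
\begin{equation}\label{e:orient}
f(A)\le\sum_{\nu\in\tau}f(A_\nu)-\sum_{S\in\LL}f(S).
\end{equation}
If $U=A\cap T$ is a split that crosses no chain, then $\omega_U$ is such an orientation, and
under it $A_\nu\cap T=U$ for some special node $\nu$.
\end{lemma}
\begin{proof}
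If $\nu$ lies inside a chain, then $A_\nu$ induces the split of that chain. These terms cancel
against all but one edge of each chain. So it suffices to prove \eqref{e:orient} for
$\tau^\circ$, with all sets restricted to $T$.

We prove it for any tree whose bags partition $T$, by induction on the number of edges. Let
$\mu$ be a leaf with bag $S$, and apply \eqref{e:skew} to $A$ and $S$. In the first case, direct
the edge away from $\mu$, so that $A_\mu=A\cap S$, and put $A'=A\cup S$. In the second case,
direct it toward $\mu$, so that $A_\mu$ is the complement of $S\sem A$, and put $A'=A\sem S$.
Either way $f(A)\le f(A')+f(A_\mu)-f(S)$. Now merge $\mu$ into its neighbor and apply induction
to $A'$. At each remaining node, $A'_\nu$ in the smaller tree equals $A_\nu$ in the original
one.

If $U$ crosses no chain, there is a node $\nu$ of $\tau^\circ$ at which every branch has all of
its terminals in $U$ or all outside $U$. Under $\omega_U$ we have $A_\nu\cap T=U$. Root
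$\tau^\circ$ at $\nu$. For any other node $\mu$, the set $A_\mu$ induces the split of the edge
above $\mu$. So \eqref{e:orient} holds with equality.
\end{proof}

\subsection{Structure Theorem}
Let $y$ be a vector in $[0,1]$ that agrees with $x$ outside $F$ and is constant on each segment.
Let $\PP$ be a set of trails such that $y\ge x$ on all other trails. A vector $z$ on the
segments of $\PP$ is \textbf{admissible} if
\begin{itemize}
\item $0\le z_\sigma\le y_\sigma$ for every segment,
\item $z_\sigma+z_{\sigma'}\le1$ whenever $\sigma$ and $\sigma'$ meet at a turn, and
\item $z$ vanishes on the first and last segment of each open trail.
\end{itemize}
Thus $z$ is a fractional matching inside $y$.

\begin{theorem}[Structure Theorem]\label{t:structure}
Let $A\subs V$ induce a split $U$. There is an orientation, equal to $\omega_U$ if $U$ is
critical, such that every admissible $z$ satisfies
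\[
y(\de(A))\ \ge\ f(A)+\sum_{\substack{\sigma\text{ in }\PP\\ \sigma\text{ monotone}}}
(z_\sigma-x_\sigma)+M\cdot[\,U\text{ is not critical}\,].
\]
\end{theorem}
\begin{proof}
Take the orientation of Lemma~\ref{l:orient}, using $\omega_U$ if $U$ crosses no chain. By
Lemma~\ref{l:critical}, this includes every critical $U$. Put
\[
s_\nu=x(\de(A_\nu))-f(A_\nu)\ge0,\qquad
a_e=\sum_{\nu}[e\in\de(A_\nu)]-\sum_{S\in\LL}[e\in\de(S)].
\]
The sets of $\LL$ are tight, so \eqref{e:orient} gives $\sum_e a_ex_e\ge f(A)+\sum_\nu s_\nu$.
Therefore
\begin{equation}\label{e:master}
y(\de(A))-f(A)\ \ge\ \sum_\nu s_\nu+\sum_e\bigl(y_e[e\in\de(A)]-a_ex_e\bigr).
\end{equation}
We bound the terms on the right in groups.

\emph{The coefficients.} If both ends of $e$ lie in one bag, then $a_e=[e\in\de(A)]$. Otherwise
let $e=uv$, and let $\mathrm{rev}(e)$ count the inner nodes of its tree path at which the
orientation reverses. For an end $u$ in the bag of $\nu$, put $b_u=[e\in\de(A_\nu)]$. At an
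inner node $\nu$ of the path, $e\in\de(A_\nu)$ exactly when there is no reversal. Nodes off the
path contribute nothing. Hence
\begin{equation}\label{e:coef}
a_e=b_u+b_v-1-\mathrm{rev}(e).
\end{equation}
If $\mathrm{rev}(e)\ge1$ then $a_e\le0$. If the path is directed from $u$ to $v$, then
$b_u=[u\in A]$ and $b_v=[v\notin A]$, so $a_e=[u\in A]-[v\in A]$. In all cases
$a_e\le[e\in\de(A)]$. So the term of $e$ in \eqref{e:master} is nonnegative whenever
$y_e\ge x_e$.

\emph{The term $M$.} Suppose $U$ is not critical. If $U$ crosses no chain, the special node of
Lemma~\ref{l:orient} has $s_\nu\ge M$. If $U$ crosses a chain, choose a terminal $u\notin A$ on
its tail side and a terminal $v\in A$ on its head side. Each of the $M$ ghost edges $uv$ lies
in $\de(A)$ and has $a_e\le0$, so together they contribute at least $M$.

It remains to bound the terms of the edges and simple nodes of the trails in $\PP$.

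\emph{Simple nodes.} Let $\nu$ be simple, with edges $e,e'\in F$, and let $b,b'$ be the
indicators of their ends at $\nu$. Let $S$ be a tree edge at $\nu$. Every other edge of $F$
crosses $A_\nu$ exactly when it crosses $S$. Both $x(\de(S))$ and $f(A_\nu)$ are integers, so
$b$ and $b'$ determine $s_\nu$ modulo $1$.

At a pass with value $\theta$, exactly one of $e,e'$ crosses $S$. So $s_\nu\equiv d_\nu\theta$,
where $d_\nu=b+b'-1$. Since $s_\nu\ge0$, we get $s_\nu\ge\theta$ if $d_\nu=1$ and
$s_\nu\ge1-\theta$ if $d_\nu=-1$. That is,
\begin{equation}\label{e:pass}
s_\nu-\theta d_\nu\ge d_\nu^-.
\end{equation}
At a turn, take the $S$ that neither edge crosses. Then $s_\nu\equiv bx_e+b'x_{e'}$. With
$w=1-b$, $w'=1-b'$ and $x_e+x_{e'}=1$, this gives
\begin{equation}\label{e:turn}
s_\nu+wx_e+w'x_{e'}\ge\max(w,w').
\end{equation}

\emph{Segments.} Let $\sigma$ have value $\theta$. Let $w_1,w_2$ be the values of $1-b$ at its
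two extreme ends, and put $\alpha=1-w_1-w_2-\mathrm{rev}(\sigma)$. The orientation does not
reverse at a pass. So \eqref{e:coef} gives $\sum_{e\in\sigma}a_e=\alpha+\sum d_\nu$, where the
last sum is over the passes of $\sigma$. Hence at least $\alpha^+-\sum d_\nu^-$ edges of
$\sigma$ lie in $\de(A)$. By \eqref{e:pass} and $y_\sigma\le1$, the edges and passes of $\sigma$
contribute at least
\[
\sum s_\nu+y_\sigma\Bigl(\alpha^+-\sum d_\nu^-\Bigr)-\theta\Bigl(\alpha+\sum d_\nu\Bigr)
\ \ge\ y_\sigma\alpha^+-\theta\alpha .
\]
If $\sigma$ is monotone, this is at least
$(z_\sigma-\theta)\alpha=(z_\sigma-x_\sigma)+(w_1+w_2)(x_\sigma-z_\sigma)$. Otherwise
$\alpha\le-w_1-w_2$, and it is at least $(w_1+w_2)(x_\sigma-z_\sigma)$.

Assign each term $w_i(x_\sigma-z_\sigma)$ to the corresponding end of $\sigma$. At an extreme
end of an open trail it is nonnegative, since $z_\sigma=0$. At a turn, the two assigned terms
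and $s_\nu$ sum, by \eqref{e:turn}, to at least
$\max(w,w')(1-z_\sigma-z_{\sigma'})\ge0$. What remains is the sum in the statement.
\end{proof}

\section{Rounding a Closed Trail}\label{s:cycle}
For a set $Y$ of segments of a closed trail, let $\mat(Y)$ be the size of a largest
\emph{matching} in $Y$, that is, a subset in which no two segments share a turn.

\begin{lemma}\label{l:six}
Every closed trail has six sets of segments $Y_1,\dots,Y_6$ with these properties.
\begin{enumerate}[(a)]
\item Each segment lies in exactly four of the sets.
\item If $U$ is critical and $C$ is the set of $\omega_U$-monotone segments of the trail, then
$\frac16\sum_o\mat(Y_o\cap C)\ge|C|/2$.
\item There are $Z_o\subs Y_o$ such that each segment lies in exactly three of them, and each
$Z_o$ becomes a matching after at most six segments are deleted.
\end{enumerate}
\end{lemma}

\subsection{Overview}
Take the tree that represents all critical splits, and subdivide the edges of the chains as in
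$\tau$. Call the result $\TT$. Contracting its other edges gives $\tau$, so each segment of our
trail lifts to a path of $\TT$. The turns remain nodes of degree $2$.

Let the edge $\rho$ of $\TT$ represent $U$. Then $\omega_U$ is obtained by directing $\rho$ out
of the side of $U$, the other edges on that side toward $\rho$, and all remaining edges away
from $\rho$. If a segment and $\rho$ lie on a common path of $\TT$, the segment is monotone.
Otherwise $\rho$ hangs off an inner node of the segment. Its first and last edges then point in
opposite directions along it, so it is not monotone.

Accordingly, for any edge $\rho$ of $\TT$, call a segment \textbf{$\rho$-monotone} if it lies on
a common path with $\rho$. A \textbf{$\rho$-run} is a maximal sequence of consecutive
$\rho$-monotone segments. Different $\rho$-runs share no turn, so we may prove (b) one run at a
time.

Taking every second segment of an odd cycle leaves one turn covered twice. This is the defect.
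We will find three short stretches of the trail, called hinges, where a defect harms no run.

\subsection{Visits, Colors and Hinges}
Let $g$ be an edge of $\TT$ with turns of our trail on both sides, and let $B$ be one side. A
\textbf{visit} to $B$ is a maximal sequence of consecutive turns that lie in $B$. The segments
between these turns are its \textbf{inner} segments. The two segments by which it enters and
leaves $B$ are its \textbf{flanks}. A visit is even or odd according to its number of turns.

\begin{lemma}\label{l:center}
After subdividing at most one edge, $\TT$ has a node $\nu$, not a turn, that satisfies one of
the following.
\begin{enumerate}[(i)]
\item At least two branches at $\nu$ contain turns, and all visits to branches at $\nu$ are odd.
\item Two different branches at $\nu$ each have an even visit.
\end{enumerate}
\end{lemma}
\begin{proof}
The two sides of an edge have equally many visits, and the number of turns is odd. So an even
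visit exists. Choose one, $Z$, whose side $B$ has fewest nodes. Let $g$ be the corresponding
edge and $\mu$ its end in $B$. All visits to branches at $\mu$ inside $B$ are odd.

If $\mu$ were a turn, then $Z$ would be one such visit, or $\mu$ alone, or two such visits
joined by $\mu$. In each case $Z$ would be odd. So $\mu$ is not a turn. If all visits to the
other side of $g$ are odd, then (i) holds at $\mu$. Otherwise (ii) holds at a new midpoint
of $g$.
\end{proof}

Root $\TT$ at $\nu$. A turn is \textbf{low} if its two segments leave it upward, and
\textbf{high} otherwise. A segment with a high end descends from there to a low end, and we call
it \textbf{vertical}. Every other segment is \textbf{bent}: it has two low ends and a highest
inner node, its \textbf{apex}. An apex is never a turn. Along the trail, the number of segments
between two low turns has the same parity as the number of bent segments between them. A visit
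to the subtree below an edge starts and ends with a low turn.

For an edge $\rho$, let $X_\rho$ consist of the nodes below $\rho$ and the nodes on the path
from $\rho$ up to $\nu$. Give a turn \textbf{color} $1$ if it is low and in $X_\rho$, or high
and outside $X_\rho$. Give all other turns color $0$.

\begin{lemma}\label{l:color}
A segment is $\rho$-monotone if and only if its ends have different colors. Both ends have
color $1$ if and only if the segment is bent and its apex is below $\rho$.
\end{lemma}
\begin{proof}
The set $X_\rho$ is closed under taking ancestors. A vertical segment with both ends in
$X_\rho$, or both outside, is $\rho$-monotone and has ends of different colors. If only its high
end is in $X_\rho$, it leaves the path to $\rho$ at an inner node. It is then not
$\rho$-monotone, and both ends have color $0$.

A bent segment is $\rho$-monotone precisely when $\rho$ lies on it or below one of its ends.
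This happens precisely when exactly one end is in $X_\rho$. The two ends are incomparable, so
both lie in $X_\rho$ precisely when the apex is below $\rho$.
\end{proof}

\begin{definition}
Let $g$ be an edge with upper end $\mu$. A visit to the subtree below $g$ is a \textbf{hinge} if
its inner segments are vertical and the outer ends of its two flanks lie in different branches
at $\mu$. Its \textbf{size} is the number of nodes in the subtree. Its \textbf{span} consists of
its inner segments and its flanks.
\end{definition}

A hinge has an even number of inner segments, possibly none. We use two facts about hinges. The
second also holds with the direction of the trail reversed.

\begin{enumerate}
\item[(H1)] \emph{If the span of a hinge lies in a $\rho$-run, then $\rho$ is $g$ or lies below
$g$, and the low turns of the hinge have color $1$.}

Indeed, both flanks pass through $\mu$, so $\rho$ must lie in a direction from $\mu$ that both
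of them use. The only such direction is $g$. The first turn of the hinge is then in $X_\rho$,
because its flank is $\rho$-monotone. Colors alternate along the run.

\item[(H2)] \emph{Let $\sigma$ be bent with apex $\mu$, and consider the visit to a child
subtree of $\mu$ that ends just before $\sigma$. If neither its entering flank nor any of its
inner segments has an apex at or below $\mu$, then this visit is a hinge.}

Indeed, the inner segments are vertical. The entering flank comes from above $\mu$, while
$\sigma$ goes to another child of $\mu$.
\end{enumerate}

Suppose that a visit to the subtree below some edge has a bent inner segment. Applying (H2) to
the first one gives a hinge inside the visit, with no bent segment between the start of the
visit and the hinge. In the same way, there is a hinge inside the visit after the last bent
inner segment.

Call three disjoint hinges an \textbf{odd triple} if each of the three arcs of the trail between
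consecutive hinges has an odd number of segments.

\begin{lemma}\label{l:triple}
There is an odd triple with the following property. Whenever a $\rho$-run contains the span of
one of its hinges, both end turns of that run have color $0$.
\end{lemma}
\begin{proof}
We first find some odd triple. In case (ii) of Lemma~\ref{l:center}, each of the two even
visits has an odd number of bent inner segments. So each contains two hinges at odd distance.
Of the other two arcs between these four hinges, exactly one is odd. Hence three of the four
hinges form an odd triple.

In case (i), list the branches $\beta_1,\dots,\beta_p$ of the successive visits in cyclic order.
Here $p$ is odd, and consecutive entries differ. Mark position $j$ if
$\beta_{j-1}\ne\beta_{j+1}$. Some position is marked, since otherwise two values would alternate
around an odd cycle. From one marked position to the next, two values alternate. So two
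consecutive marked entries are equal if and only if the gap between them is even. The number of
odd gaps is odd. It is not $1$, because the value cannot change exactly once around the cycle.
So there are at least three odd gaps, and we can choose three marked positions that divide the
cyclic list into three odd arcs. Each of these three visits is a hinge, or contains a hinge at
even distance from its first turn. As all visits are odd, these hinges form an odd triple.

Now take an odd triple of minimum total size. Suppose a $\rho$-run $R$ contains the span of its
hinge $h$ and has an end turn of color $1$, say the end that comes after $h$. By
Lemma~\ref{l:color}, the segment $\sigma$ following $R$ is bent, with apex $\mu'$ below $\rho$.

Let $h'$ be the visit to a child subtree of $\mu'$ that ends just before $\sigma$. By (H1),
this subtree is strictly contained in the subtree of $h$. The leaving flank of $h$ ends outside
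the subtree of $h$. So $h'$ comes after $h$, and its inner segments and entering flank lie in
$R$. No segment of $R$ has its apex below $\rho$, so $h'$ is a hinge by (H2). It is smaller than
$h$. The low turns of $h$ and $h'$ have color $1$, so they are at even distance along $R$.

Let $u$ be the hinge of the triple that follows $h$. Its low turns are at odd distance from
those of $h$. It cannot share a turn with $h'$, since their low turns would then be at even
distance. It cannot lie strictly between $h$ and $h'$ either: its span would then lie in $R$,
and (H1) would give its low turns color $1$. So $u$ comes after $h'$. Replacing $h$ by $h'$
gives a smaller odd triple, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{l:six}}
Let $h_1,h_2,h_3$ be the triple of Lemma~\ref{l:triple}. Let $I_i$ be the sequence of inner
segments of $h_i$, and let $K_{ij}$ be the arc between $h_i$ and $h_j$, including their flanks.
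These six parts partition the trail. Each $I_i$ has even length and each $K_{ij}$ has odd length.
A \textbf{phase} of a sequence of segments is the set of its odd-numbered members or the set of
its even-numbered members.

Choose a low turn $v_i$ of $h_i$. Let $H_i^0$ consist of the first, third, \dots, last segment
met when going once around the trail from $v_i$. It covers $v_i$ twice and every other turn
once. Put $H_i=H_i^0\cup I_i$, and note that $H_i$ contains the span of $h_i$. The six sets
$Y_o$ are the sets $H_i\cup K_{ij}$ for $i\ne j$.

\emph{Properties (a) and (c).} Let $\{i,j,l\}=\{1,2,3\}$. On $I_i$, the set $H_i$ contains
everything, while $H_j$ and $H_l$ contain opposite phases. On $K_{ij}$, the sets $H_i$ and $H_j$
contain the odd phase, and $H_l$ contains the even phase. So on each of the six parts, two of
the sets $Y_o$ contain just one phase, two contain just the other, and two contain both. This
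proves (a).

To define $Z_o$, let the two sets that contain both phases of a part keep one phase each, the
two choices being different. Every segment then lies in three sets $Z_o$. Two segments of $Z_o$
can share a turn only where two parts meet. This proves (c).

\emph{Property (b).} Let $R$ be a $\rho$-run. We show that the average of $\mat(Y_o\cap R)$ is
at least $|R|/2$.

Suppose $R$ misses a segment of the span of $h_i$. Then $H_i$ contains a phase of $R$. To see
this, delete that segment from the trail. On the resulting path, $H_i$ alternates outside the
span and contains everything inside it.

Suppose instead that $R$ contains the span of $h_i$. Then $v_i$ has color $1$, and both ends of
$R$ have color $0$. So $|R|$ is even, and $R$ has $|R|/2$ turns of color $1$, all of them inner
turns of $R$. Choose a segment of $H_i^0$ at each of them. Since $H_i^0$ covers each turn of
color $0$ only once, the chosen segments form a matching.

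Thus, if $|R|$ is even, every $Y_o$ contains a matching of size $|R|/2$ in $R$.

Now let $|R|$ be odd. Then $R$ contains no span, so every $Y_o$ contains a phase of $R$. It
suffices to show that three of them contain the larger phase. Since $R$ contains no span, it
lies in the sequence $W=(I_i,K_{ij},I_j)$ for some consecutive hinges $h_i,h_j$. The sequence
$W$ has odd length. The sets $H_i$ and $H_j$ contain its odd phase, and $H_l$ contains its even
phase.

If the larger phase of $R$ lies in the odd phase of $W$, then four sets $Y_o$ contain it.
Otherwise the first and last segments of $R$ are in the even phase of $W$. We claim that $R$
then misses $I_i$ or $I_j$. If it met both, the two segments adjacent to $R$ would lie in $I_i$
and $I_j$, so they would be vertical. By Lemma~\ref{l:color}, both ends of $R$ would have color
$0$, and $|R|$ would be even. So we may assume that $R\subs K_{ij}\cup I_j$. The larger phase of
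$R$ is then contained in $H_j\cup K_{ij}$ and in the two sets that contain $H_l$. \qed

\section{Algorithm and Analysis}
\subsection{Algorithm}
For a trail $P$, let $c(P)$ be the total cost of its edges. The \textbf{class} of a closed trail
with $c(P)>0$ is $\lfloor\log_2c(P)\rfloor$. We start with a cheapest point $x\in Q$ and repeat
the following steps.
\begin{itemize}
\item \textbf{Solve.} Replace $x$ by a cheapest vertex of the face of $Q$ on which the integral
coordinates of $x$ are fixed. If $x$ is integral, stop.
\item \textbf{Large edge.} If $3/4\le x_e<1$ for some edge, set $x_e=1$ and return to Solve.
\item \textbf{Batch.} If some class contains $N$ closed trails, replace $x$ by the vector of
Lemma~\ref{l:batch} and return to Solve.
\item \textbf{Final step.} Otherwise, replace $x$ by the vector of Lemma~\ref{l:final} and stop.
\end{itemize}
The output $H$ is the set of nonghost edges with $x_e=1$.

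\subsection{Analysis}
Put $\kappa=4/3+\eps$, and measure progress by
\[
\Phi(x)=\sum_{e:\,x_e=1}c_e+\kappa\sum_{e:\,0<x_e<1}c_ex_e .
\]
Initially $\Phi\le\kappa\,\LP$. Neither Solve nor Large edge increases $\Phi$.

\begin{lemma}\label{l:batch}
Given $N$ closed trails of one class, we can compute $y\in Q$ with $\Phi(y)\le\Phi(x)$ that
agrees with $x$ outside these trails and is integral on at least one of them.
\end{lemma}
\begin{proof}
Let $\PP$ be the given trails, with costs in $[\gamma,2\gamma)$. For $P\in\PP$, take the sets
$Y_{P,o}$ and $Z_{P,o}$ of Lemma~\ref{l:six}. For critical $U$, let $C_{P,U}$ be the set of
$\omega_U$-monotone segments of $P$. Consider the linear program in variables $\la_{P,o}\ge0$
that minimizes $\sum_{P,o}\la_{P,o}\,c(Y_{P,o})$ subject to
\begin{align}
&\sum_o\la_{P,o}=1&&\text{for each }P\in\PP,\notag\\
&\sum_{P,o}\la_{P,o}\Bigl(\mat(Y_{P,o}\cap C_{P,U})-\tfrac12|C_{P,U}|\Bigr)\ge0
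&&\text{for each critical }U,\label{e:crit}\\
&\sum_{P,o}\la_{P,o}\sum_{\sigma\text{ in }P\text{ of type }\pi}
\Bigl([\sigma\in Z_{P,o}]-\tfrac12\Bigr)=0&&\text{for each type }\pi.\label{e:type}
\end{align}
By Lemma~\ref{l:six}, $\la\equiv1/6$ is feasible and has value $\frac23\sum_Pc(P)$. Take an
optimal vertex $\la$. There are at most $2t^2+2t\le3t^2$ constraints \eqref{e:crit} and
\eqref{e:type}. So all but at most $3t^2<N$ trails use a single index $o$. Put
$y_\sigma=\sum_o\la_{P,o}[\sigma\in Y_{P,o}]$ on each $P\in\PP$, and $y=x$ elsewhere.

To see that $y\in Q$, let $A$ induce a split $U$, and apply Theorem~\ref{t:structure}. If $U$ is
critical, let $z$ be the $\la$-average of maximum matchings of the sets $Y_{P,o}\cap C_{P,U}$.
Then \eqref{e:crit} gives $y(\de(A))\ge f(A)$. If $U$ is not critical, let $z$ be the
$\la$-average of the matchings in Lemma~\ref{l:six}(c). The monotone segments form a union of
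types. So \eqref{e:type} gives $y(\de(A))\ge f(A)-6N+M=f(A)$.

The trails of $\PP$ contribute $(\frac23+\frac\eps2)\sum_Pc(P)$ to $\Phi(x)$. They contribute at
most
\[
\frac23\sum_Pc(P)+(\kappa-1)\cdot3t^2\cdot2\gamma\ \le\ \frac23\sum_Pc(P)+8t^2\gamma
\]
to $\Phi(y)$. Since $\frac\eps2\sum_Pc(P)\ge\frac\eps2N\gamma\ge8t^2\gamma$, we have
$\Phi(y)\le\Phi(x)$.
\end{proof}

\begin{lemma}\label{l:final}
Suppose that all fractional values are below $3/4$, and that each class contains fewer than $N$
closed trails. Then we can compute a $0/1$ vector $y$ with $c\cdot y\le\Phi(x)$ and
\[
y(\de(A))\ge f(A)-O\bigl(N\log N+t^2\log(2k)\bigr)\qquad\text{for all }A\subs V .
\]
\end{lemma}
\begin{proof}
Keep the integral coordinates of $x$. Let $\gamma$ be the largest cost of a closed trail, or $0$
if there is none. Call a closed trail \emph{cheap} if its cost is at most $\gamma/(24N)$, and set
$y=1$ on the cheap trails. Summing over classes, they cost at most
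$4N\cdot\gamma/(24N)=\gamma/6$ in total.

Let $\PP$ consist of all other trails. By Lemma~\ref{l:trails}, their number is
$J=O(N\log N)$. We will round them without increasing their fractional cost. If $\gamma>0$, the
most expensive closed trail is in $\PP$. It leaves a surplus of $(\kappa-1)\gamma/2\ge\gamma/6$
in $\Phi(x)$, which pays for the cheap trails. So $c\cdot y\le\Phi(x)$.

Set $y=0$ on the first and last segment of each open trail, and on one segment of each closed
trail in $\PP$. What remains of each trail is a sequence of segments, which we call a
\emph{string}. Each segment of a string ends at a turn, so its value exceeds $1/4$.

Call a segment \emph{long} if it uses more than one chain. Segments that are not long are
monotone under every orientation. A long segment crosses a set of $\LL$ that is incident in
$\tau$ with a special node. There are fewer than $4t$ such sets, and each has
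$x(\de(S))\le k$. So the strings contain at most $16tk$ long segments. Cut the strings into at
most $J+16tk$ intervals, called \emph{atoms}, each with at most one long segment.

We maintain a partition of the strings into \emph{blocks}, which are intervals of atoms. Each
block has a parameter $\theta\in[0,1]$. Its segments have value $\theta$ if their position in
the string is odd, and $1-\theta$ if it is even. A block is \emph{undecided} if $0<\theta<1$.
Initially the blocks are the strings, with the values given by $x$.

In each round, vary the parameters of the undecided blocks so as to minimize cost, keeping the
sum of the segment values of each type fixed. At an optimal vertex of this linear program, at
most $2t^2$ blocks are undecided. If they are all single atoms, stop. Otherwise split each
undecided block with more than one atom into two halves, and start another round. There are at
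most $\ell=\lceil\log_2(J+16tk)\rceil$ rounds of splitting, so at most $2t^2\ell$ boundaries are
created inside strings.

Finally, set the parameter of each undecided atom to the cheaper of $0$ and $1$. This defines
$y$, and the cost has never increased. Fix any orientation. Until this last operation, the sum
of the values of the monotone string segments was unchanged. The changes inside an atom
alternate in sign and have equal magnitude at most $1$, and at most one of its segments is not
monotone. So the last operation lowers this sum by at most $2$ per atom.

Obtain $z$ from $y$ by setting one segment to $0$ at each boundary inside a string. Then $z$ is
admissible, and for every orientation
\[
\sum_{\substack{\sigma\text{ in }\PP\\ \sigma\text{ monotone}}}(z_\sigma-x_\sigma)
\ \ge\ -2J-2t^2\ell-4t^2 .
\]
Theorem~\ref{t:structure} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
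Every iteration before the last makes a new coordinate integral, keeps $x\in Q$, and does not
increase $\Phi$. So there are at most $|E|+1$ iterations, and $c(H)\le\kappa\,\LP$. By
Lemma~\ref{l:final}, after the ghost edges are deleted each cut falls short of $f$ by at most
\[
Mt^2/4+O\bigl(N\log N+t^2\log(2k)\bigr)=O\bigl(t^4\eps^{-1}\log(2/\eps)+t^2\log(2k)\bigr).
\]
Menger's theorem gives the connectivity guarantee. Appendix~\ref{app:time} shows that each
iteration takes polynomial time.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{t:lower}}\label{app:lower}
(i) This is the triangle example for edge cover, repeated $k$ times. The terminals are
$b_1,b_2,b_3$. For $j=1,\dots,k$, add a triangle on new nodes $v_{1j},v_{2j},v_{3j}$ with edges
of cost $1$, and add the edges $b_iv_{ij}$ of cost $0$.

Put $x=1/2$ on the triangles and $x=1$ elsewhere. Each triangle, with its three free edges,
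carries one unit of flow between any two terminals. So $x$ is feasible and $\LP\le3k/2$.

Suppose $H$ connects every pair at least $k-D$ times. For each $i$, at least $k-D$ of the nodes
$v_{ij}$ must then meet a triangle edge of $H$. A set of $m$ edges in one triangle meets at most
$m+1$ nodes. So $3(k-D)\le c(H)+k$, and hence $c(H)\ge2k-3D$.

(ii) Take a cycle on $t$ terminals with edges of cost $1$. Add $(k-1)/2$ parallel edges of cost
$0$ next to each of its edges. The vector that is $1/2$ on the costly edges and $1$ on the free
edges is feasible, so $\LP\le t/2$. A subgraph that omits two costly edges has a cut of size at
most $k-1$. So every feasible subgraph costs at least $t-1$. \qed

\section{Running Time}\label{app:time}
We store the ghost edges as capacities. Minimum cut computations separate over $Q$, so an
optimal vertex of any face can be found in polynomial time~\cite{GLS}.

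We need to list cuts of small value. Given a bound and a set of vertices, one can list with
polynomial delay all partitions of that set that separate a given pair and extend to a cut
within the bound. To do so, assign the vertices to sides one at a time, and test each partial
assignment by one minimum cut computation.

To find a maximal laminar family of tight sets, add sets one at a time. A set compatible with
the current family is a cut in the graph obtained by contracting the branches at some node of
its tree. For each node and each pair with $r(u,v)>0$, list the $uv$-cuts of value $r(u,v)$ in
this graph until a new one appears. At most $2|V|$ listed cuts are already in the family.
Gaussian elimination then selects $\LL$.

The ghost edges give every split value at least $M$, so every critical split has a positive
requirement. For each pair $u,v$, list the splits that separate it and extend to a cut of value
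below $r(u,v)+M$. All of these are critical, and every critical split appears. By
Lemma~\ref{l:critical}, each list has at most $2t-3$ members.

There are polynomially many visits, so the node of Lemma~\ref{l:center} and the triple of
Lemma~\ref{l:triple} can be found by enumeration. The linear programs in Lemmas~\ref{l:batch}
and~\ref{l:final} have polynomial size.

\end{document}
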